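# Sampling from decoded quantum interferometry faster than Prange's algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** A claim of quantum advantage in optimization is measured against the fastest known classical algorithm. For decoded quantum interferometry (DQI), the central claim concerns optimal polynomial intersection (OPI). There the classical reference has been Prange's algorithm with restarts, and Markov chain Monte Carlo (MCMC) has been observed to match the DQI score in time about $1.1^{n_p}$ for $n_p$ qubits. In this work, we give a classical algorithm with a provably smaller exponent. For random OPI instances with $m$ constraints, rate $1/2$ and set density $1/2$, it samples from the DQI distribution, with vanishing total variation error, in time $O(2^{0.106m})$. Prange's algorithm needs about $2^{0.216m}$ trials just to find one solution of the same score. Our exponent is strictly below Prange's for every rate, density and target score at which the latter is positive. We also prove that block-Gibbs sampling cannot mix faster than Prange's exponent allows. The algorithm remains exponential, so it narrows the conjectured advantage of DQI without refuting it.

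## I. Introduction

Decoded quantum interferometry (DQI) [1] turns a decoder for a linear code into a quantum algorithm for combinatorial optimization. Its output is a random assignment, biased toward those that satisfy many constraints. For *optimal polynomial intersection* (OPI), it reaches scores that no known polynomial-time classical algorithm attains.

Later work has examined the complexity of the output distribution [2,3], the cost of the circuits [4], and quantum algorithms with higher scores [5,6]. Separations are known for oracle versions of the problem [7,8]. The classical side has changed less. Recent resource estimates and comparisons still use Prange's algorithm [9], or its variant for extension fields, as the benchmark [4,10].

Gil-Fuster et al. [2] proposed to compete with DQI by classical *sampling*. They ran block-Gibbs chains on the DQI distribution and fitted a number of steps proportional to $1.096^{n_p}$ to reach the DQI score on OPI. Here $n_p=\Theta(m\log m)$ is the number of qubits and $m$ is the number of constraints. Their evidence is numerical, and it concerns the score attained, with no guarantee on the distribution produced.

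In this work, we construct a classical sampler and analyze it rigorously. It arranges subcodes of the Reed–Solomon code on a binary tree, so that constraints are enforced in stages and no stage undoes an earlier one. We first show that its output is nearly uniform among the assignments of a prescribed score. We then determine its exponent and use it to sample from the DQI distribution. Finally, we prove a lower bound for local Markov chains.

At the parameters of Ref. [2], the running time is $O(2^{0.106m})$. This is below the square root of the cost of Prange's algorithm. For the exact problem, in which all constraints must hold, the exponent at the same parameters falls from $1/2$ to $1/4$. The ratio between the two exponents is unbounded as the rate tends to one.

## II. Preliminaries

### A. Optimal polynomial intersection and Reed–Solomon codes

Let $p$ be prime and $m=p-1$. The Reed–Solomon code $C\subseteq\mathbb F_p^m$ consists of the evaluations on $\mathbb F_p^*$ of polynomials of degree less than $n$. We identify a polynomial with its codeword. Given sets $F_1,\dots,F_m\subset\mathbb F_p$ of size $r$, the *score* of $y\in C$ is
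$$s(y)=|\{i:y_i\in F_i\}|.$$
We let $p\to\infty$ with $n/m\to R\in(0,1)$ and $r/p\to\rho\in(0,1)$. In finite-size formulas, $\rho$ stands for $r/p$. Logarithms are binary, and we write
$$b_m(s)=\binom ms\rho^s(1-\rho)^{m-s},\qquad \zeta=\max\Big\{\frac1\rho,\frac1{1-\rho}\Big\}.$$

We use only one property of $C$, which it shares with all maximum distance separable codes.

**Interpolation.** Let $J\subseteq[m]$ have $m-n+j$ elements, with $0\le j\le n$. The codewords that vanish outside $J$ form a space of dimension $j$. Their values on any $j$ coordinates of $J$ can be prescribed freely and determine the codeword.

**Random instances.** The sets $F_i$ are independent and *pairwise uniform*: for all $a\ne a'$,
$$\mathbb P[a\in F_i]=\frac rp,\qquad \mathbb P[a,a'\in F_i]=\frac{r(r-1)}{p(p-1)}.$$
This covers the uniformly random sets of Ref. [2]. It also covers independent random affine images of arbitrary fixed sets of size $r$.

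### B. Decoded quantum interferometry

DQI outputs $y$ with probability $\mathcal P_{\rm DQI}(y)=P^2(2s(y)-m)$, where $P$ is a polynomial of degree at most $\ell=\lfloor n/2\rfloor$. Define
$$M_s=p^nb_m(s),\qquad \pi(s)=M_s\,P^2(2s-m).$$
Then
$$\mathcal P_{\rm DQI}(y)=\pi(s(y))/M_{s(y)}.\tag{1}$$
For uniform $y\in C$, the moments of $s(y)$ up to order $n$ are binomial [2, Theorem 2]. Hence $\pi$ is a probability distribution.

The DQI polynomial maximizes the mean of $\pi$. It is computed in polynomial time from the top eigenvector of a tridiagonal matrix [1], and it does not depend on $F$.

We need the semicircle law in the following form. Let $\lambda_j$ be the maximum of $\sum_s s\,Q(s)^2b_m(s)$ over real polynomials $Q$ of degree at most $j$ with $\sum_sQ(s)^2b_m(s)=1$. If $j/m\to R/2\le1-\rho$, then
$$\frac{\lambda_j}m\to\alpha_{\rm DQI}=\Big(\sqrt{\tfrac R2(1-\rho)}+\sqrt{\rho\,(1-\tfrac R2)}\Big)^2.\tag{2}$$
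See [1, Supplementary Information, Lemmas 6.2 and 6.3], restated in [10, Secs. 2 and 3.1].

### C. Search and sampling

Let $S_s=\{y\in C:s(y)=s\}$. The *search* problem asks for a codeword of score about $\alpha m$. The *sampling* problem asks for a uniform element of $S_s$, with $s\approx\alpha m$. We measure error by the total variation distance for fixed $F$, averaged over $F$. If $S_s$ is empty, we count the distance as one.

Write $D(\cdot\|\cdot)$ for the binary relative entropy and put $\theta_0=(\alpha-\rho)/(1-\rho)$. Define
$$E(\theta)=(1-\theta)\,D\Big(\frac{\alpha-\theta}{1-\theta}\Big\|\rho\Big)\quad\text{for }0\le\theta<\theta_0,\tag{3}$$
and $E(\theta)=0$ for $\theta\ge\theta_0$. This is the exponential cost of reaching score $\alpha m$ by chance when $\theta m$ constraints are already satisfied.

A trial of Prange's algorithm interpolates through allowed values on $n$ coordinates. On a random instance, it reaches score $\alpha m$ with probability $2^{-E(R)m+o(m)}$. Thus $E(R)$ is *Prange's exponent*. We assume throughout that it is positive, that is,
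$$\rho+(1-\rho)R<\alpha\le1.$$
For $\rho=1/2$, the value $\alpha=\alpha_{\rm DQI}$ satisfies this at every rate.

### D. Related work on classical algorithms for OPI

Khattar et al. [4] list the extended Prange algorithm as the best known classical algorithm for OPI. The extension uses subspaces over a proper subfield, so over prime fields it reduces to Prange's algorithm. We know of no earlier exponent below $E(R)$ for random OPI. Marwaha et al. [3] sample from $\mathcal P_{\rm DQI}$ in polynomial time with an $\mathsf{NP}$ oracle.

Our algorithm builds on several earlier ideas. Merging lists along a binary tree comes from Wagner's generalized birthday algorithm [11], which Bricout et al. [12] applied to coordinatewise constraints over $\mathbb F_3$. Those merges cancel symbols by collisions. Each symbol costs a factor $p$, so lists of size $2^{O(m)}$ would cancel only $O(m/\log m)$ symbols here. We obtain the zeros by interpolation and pay only $1/\rho$ per tested constraint.

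Sums of codewords with disjoint supports on part of the coordinates were used to prove lower bounds on list sizes in list recovery [13,14]. We use this structure algorithmically and recursively. Blockwise linear algebra also underlies the zero-sum algorithms of Refs. [15,16]. Our analysis conditions on a known solution, as in the planting method [17].

## III. Tree sampling for OPI

### A. Enforcing constraints in stages

Every nonzero codeword has weight greater than $m-n$. A change to a candidate therefore disturbs more than $m-n$ constraints, and Prange's algorithm must get $m-n$ of them right in a single trial. We spread them along a path in a tree.

Consider the exact problem with $R=\rho=1/2$, and ignore lower-order terms. Take a binary tree of depth two. Give $m/4$ coordinates to the root and $m/8$ to each of the other six nodes. This uses all $m$ coordinates, and each path from the root to a leaf contains $m/2$ of them. After adding a few coordinates, each path supports a large subcode.

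At each leaf, draw $2^{m/4}$ vectors from its subcode and keep the $2^{m/8}$ that satisfy the constraints at that leaf. Two sibling lists give $2^{m/4}$ sums. Each sum still satisfies the constraints at both leaves, because each subcode vanishes at the other leaf. About $2^{m/8}$ of the sums also satisfy the constraints at the parent.

A last merge gives $2^{m/4}$ candidates for the $m/4$ constraints at the root, so we expect one solution. The total work is $2^{m/4}$, compared with $2^{m/2}$ for Prange's algorithm. The rest of the paper makes this count rigorous.

### B. The algorithm

Fix a target score $s$ and a depth $k\ge1$. Let $g$ be the least integer with $g!\ge\zeta^m$, so $g=O(m/\log m)$. Choose integers $c_0,\dots,c_k\ge0$ with
$$\sum_{j=0}^kc_j=m-n,\qquad \sum_{j=1}^k(2^j-1)c_j\le n-2^kg,\qquad c_0\ge m-s.\tag{4}$$

Each node $v$ at depth $j$ of the complete binary tree receives a *check set* $A_v$ of $c_j$ coordinates. By (4), at least $2^kg$ coordinates remain. We divide all of them, as evenly as possible, into *seed sets* $I_w$, one for each leaf $w$. Thus $|I_w|\ge g$.

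Let $U_w$ be the space of codewords supported on $I_w$ and the check sets on the path from the root to $w$. By interpolation, restriction to $I_w$ is a bijection $U_w\to\mathbb F_p^{I_w}$.

A word *passes* at a node $v$ other than the root if it satisfies every constraint in $A_v$. It passes at the root if it violates exactly $m-s$ constraints in the root's check set. The passing probabilities for a uniform word are
$$q_0=b_{c_0}(c_0-m+s),\qquad q_j=\rho^{c_j}\quad(1\le j\le k).$$
Define the nominal list sizes
$$\nu_k=Nq_k,\qquad \nu_j=q_j\nu_{j+1}^2\quad(0\le j<k),$$
where $N$ is the least positive integer for which $\nu_0\ge1$. For an accuracy $\varepsilon$, put $K_j=\lceil\nu_j/\varepsilon\rceil$.

**One round of the tree sampler.** Lists keep repeated entries.

1. Choose the partition into check sets and seed sets uniformly at random. Choose $y^0\in C$ uniformly.
2. At each leaf $w$, make $N$ independent uniform draws $z\in\prod_{i\in I_w}F_i$. For each draw, compute the $u\in U_w$ with $y^0+u=z$ on $I_w$. Put $u$ in the list $L_w$ if $y^0+u$ passes at $w$.
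3. Proceed toward the root. At an internal node $v$, form all sums $u+u'$ with one term from the list of each child. Put the sum in $L_v$ if $y^0+u+u'$ passes at $v$.
4. Abort the round as soon as a list at depth $j$ has more than $K_j$ entries.
5. Draw a position uniformly from $\{1,\dots,K_0\}$. If the root list has an entry $u$ at that position, output $y^0+u$.

We run independent rounds until one gives an output. After $\lceil\varepsilon^{-2}\rceil$ unsuccessful rounds, we output the zero codeword.

Vectors in $U_w$ vanish on all other seed sets and on all check sets off the path to $w$. Later merges therefore preserve earlier tests, and every output of a round lies in $S_s$.

## IV. Analytical results

### A. Correctness and cost of the tree sampler

Implicit constants in this subsection depend only on $k$ and an upper bound on $\zeta$.

**Lemma 1 (Size of a level set).** *For every $s$, we have $\mathbb E|S_s|=M_s$ and $\operatorname{Var}|S_s|\le\zeta^m(2/p)^nM_s^2$.*

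*Proof sketch.* We expand the second moment over sets of coordinates. Sets of size between $1$ and $n$ contribute nothing, and larger ones contribute very little. See Appendix A. ∎

In the next two lemmas, lists are formed without aborting. Let $\mathcal E_y$ be the event that the *first* draws at all leaves survive to the root and produce the codeword $y$. Let $\mathcal E=\bigcup_y\mathcal E_y$.

**Lemma 2 (All solutions are equally likely).** *For every fixed $F$ and every $y\in S_s$,*
$$\mathbb P[\mathcal E_y]=\frac{\nu_0}{N^{2^k}M_s}.$$

*Proof sketch.* The random partition removes the dependence on which constraints $y$ violates. The random $y^0$ removes the dependence on its values. See Appendix A. ∎

**Lemma 3 (Lists around a solution).** *With probability taken over both $F$ and the round, every node $v$ at depth $j$ satisfies $\mathbb E[\,|L_v|\mid\mathcal E\,]=O(\nu_j)$.*

*Proof sketch.* Changing the draw at a leaf changes almost all symbols on its path, so those tests must be passed afresh. Seed sets of size at least $g$ make accidental agreements cost only a constant factor. See Appendix A. ∎

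**Theorem 4 (Tree sampler).** *Suppose that (4) holds, and let*
$$T=\max\{q_0^{-1},q_1^{-2},\dots,q_k^{-2}\}.$$
*For $2^{-m}\le\varepsilon<1$, the tree sampler uses time $T\varepsilon^{-4}\operatorname{poly}(m)$ and memory $\sqrt T\,\varepsilon^{-1}\operatorname{poly}(m)$. Its average total variation distance from the uniform distribution on $S_s$ is at most $O(\varepsilon)+4\zeta^m(2/p)^n$.*

*Proof sketch.* By Lemma 2, bias can arise only from aborted rounds. By Lemma 3, a round that contains a solution is rarely aborted. See Appendix A. ∎

### B. The exponent

For $t\ge0$, put $h=t/(2\log(1/\rho))$ and define
$$\delta(t)=\max\Big\{\sum_{j\ge1}a_j:\ 0\le a_j\le h,\ \ \sum_{j\ge1}(2^j-1)a_j\le R\Big\}.\tag{5}$$
The maximum is attained by filling $a_1,a_2,\dots$ in order. The quantity $\delta(t)$ is the fraction of constraints that the tree enforces, beyond Prange's fraction $R$, within time about $2^{tm}$.

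**Theorem 5 (An exponent below Prange's).** *The equation*
$$t_*=E\big(R+\delta(t_*)\big)\tag{6}$$
*has a unique solution, and $0<t_*<E(R)$. For every $t>t_*$ there is an $\eta>0$ with the following property. For each integer $s\le m$ with $|s-\alpha m|\le\eta m$, a classical algorithm samples uniformly from $S_s$, with average total variation error $O(2^{-\eta m})$, in time $O(2^{tm})$ and memory $O(2^{tm/2})$.*

*Proof sketch.* We apply Theorem 4 with $c_j\approx a_jm$. See Appendix B. ∎

In particular, the algorithm solves the search problem with high probability. Any $t$ with $E(R+\delta(t))<t$ exceeds $t_*$, which gives the bounds in Table I.

**Table I. Exponents for $\rho=1/2$.** The first three rows use $\alpha=\alpha_{\rm DQI}$. Entries are rounded values of (2), (3) and (5).

| $R$ | $\alpha$ | Prange, $E(R)$ | This work, $t$ | $\delta(t)$ | $E(R+\delta(t))$ |
|---|---|---|---|---|---|
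| $1/10$ | 0.7179 | 0.0927 | **0.069** | 0.0563 | 0.0681 |
| $1/2$ | 0.9330 | 0.2159 | **0.106** | 0.1471 | 0.1055 |
| $3/4$ | 0.9841 | 0.1647 | **0.062** | 0.1203 | 0.0602 |
| $1/2$ | 1 | $1/2$ | $t_*=\mathbf{1/4}$ | $1/4$ | $1/4$ |

The gain grows with the rate. For $\alpha=1$ and $R=1-(k+2)2^{-k-1}$, we obtain
$$t_*=2^{-k}\log(1/\rho)=\frac{2}{k+2}\,E(R).\tag{7}$$

### C. Sampling from the DQI distribution

**Theorem 6 (Classical sampling of DQI).** *Let $R/2\le1-\rho$ and $\alpha=\alpha_{\rm DQI}>\rho+(1-\rho)R$. For every $t>t_*$, a classical algorithm samples from $\mathcal P_{\rm DQI}$, with average total variation error $o(1)$, in time $O(2^{tm})$ and memory $O(2^{tm/2})$. For $R=\rho=1/2$, time $O(2^{0.106m})$ and memory $O(2^{0.053m})$ suffice.*

*Proof sketch.* We draw $s$ from $\pi$ and apply Theorem 5. The semicircle law forces $\pi$ to concentrate near $\alpha m$. See Appendix C. ∎

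### D. An obstruction for Markov chains

Call a chain *$\theta$-local* if its moves follow the edges of a graph on $C$ with three properties. The graph does not depend on $F$, its maximum degree is $2^{o(m)}$, and adjacent codewords agree in at most $(\theta+o(1))m$ coordinates. The transition probabilities may depend on $F$ arbitrarily.

Block-Gibbs sampling with any constant block size is $R$-local, since distinct codewords agree in fewer than $n$ coordinates. It is $0$-local if each block consists of consecutive coefficients.

**Theorem 7 (Local chains are slower).** *Under the hypotheses of Theorem 6, consider a $\theta$-local chain with stationary distribution $\mathcal P_{\rm DQI}$, and let $t<E(\theta)$. There is an $\eta>0$ such that, with probability $1-o(1)$, the chain started from a DQI sample visits no other codeword of score at least $(\alpha-\eta)m$ within $2^{tm}$ steps. With probability $1-o(1)$ over $F$, its worst-start total variation mixing time exceeds $2^{tm}$.*

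*Proof sketch.* A DQI sample is exponentially unlikely to have a neighbor of high score. Stationarity extends this to every step. See Appendix C. ∎

### E. Discussion

At $R=\rho=1/2$, Theorem 7 bounds the mixing time of block-Gibbs sampling below by $2^{0.215m}$, and by $2^{0.645m}$ for consecutive blocks. Theorem 6 is therefore a provable exponential improvement over running these chains until they mix.

Ref. [2] also asks when a single DQI sample is a useful warm start for a chain. For random OPI, Theorem 7 shows that finding the next good sample then costs at least as much as Prange's algorithm, to leading exponential order. The theorem does not bound the hitting time from a uniform start, which is the quantity measured in the search experiments of Ref. [2].

Since $m=\Theta(n_p/\log n_p)$, our sampler runs in time $2^{O(n_p/\log n_p)}$. A law such as $1.1^{n_p}$ thus cannot describe the asymptotic classical cost of sampling. For search, this already follows from Prange's algorithm.

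## V. Conclusions and outlook

We have shown that Prange's exponent is not optimal for random OPI. The improvement holds whenever that exponent is positive, and it extends from finding one solution to sampling the DQI distribution. It also covers target scores above $\alpha_{\rm DQI}$, such as those of Refs. [5,6].

The result has limits. It holds on average over the sets, whereas DQI works for all sets. The algorithm needs exponential memory. The seed sets occupy a fraction of the coordinates that vanishes only logarithmically, so we make no claim about the small instances tested in Ref. [2]. Nor do we claim an improvement on the structured extension-field instances of Ref. [4].

Natural next questions are whether the exponent $t_*$ can be attained for worst-case sets, and whether it is optimal. Asymptotic hardness estimates for random OPI should in the meantime use $t_*$ in place of $E(R)$.

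# Supplementary material

## Appendix A: Analysis of the tree sampler

Write $\beta(1)=\rho$ and $\beta(0)=1-\rho$. Pairwise uniformity gives, for $a\ne a'$ and $\sigma,\sigma'\in\{0,1\}$,
$$\mathbb P\big[\mathbf 1_{F_i}(a')=\sigma'\ \big|\ \mathbf 1_{F_i}(a)=\sigma\big]\le\frac p{p-1}\,\beta(\sigma').\tag{A1}$$
Indeed, the conditional probability is $p\beta(\sigma')/(p-1)$ when $\sigma\ne\sigma'$, and $(p\beta(\sigma')-1)/(p-1)$ otherwise. We will also use $(p/(p-1))^m\le e$.

### Proof of Lemma 1

Each codeword has a binomial score, so $\mathbb E|S_s|=M_s$. Define
$$\chi(\sigma)=\frac{\sigma-\rho}{\sqrt{\rho(1-\rho)}},\qquad \psi(0)=1,\qquad \psi(a)=-\frac1{p-1}\quad(a\ne0).$$
For all $a,a'\in\mathbb F_p$, pairwise uniformity gives
$$\mathbb P[\mathbf 1_{F_i}(a)=\sigma,\ \mathbf 1_{F_i}(a')=\sigma']=\beta(\sigma)\beta(\sigma')\big(1+\chi(\sigma)\chi(\sigma')\psi(a-a')\big).$$
Multiply over $i$, and sum over pairs of codewords and pairs of patterns of weight $s$. This yields
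$$\frac{\mathbb E|S_s|^2}{M_s^2}=\sum_{J\subseteq[m]}\bar\chi_J^{\,2}\ \mathbb E_{u\in C}\prod_{i\in J}\psi(u_i),$$
where $\bar\chi_J$ is the average of $\prod_{i\in J}\chi(\sigma_i)$ over patterns of weight $s$. Since $\chi^2\le\zeta-1$, we have $\bar\chi_J^{\,2}\le(\zeta-1)^{|J|}$.

The empty set contributes $1$. Any $n$ coordinates of $u$ are independent and uniform, and $\psi$ has mean zero. Hence sets with $1\le|J|\le n$ contribute zero.

For $|J|>n$, keep $n$ of the factors and bound the others by $|\psi|\le1$. As $|\psi|$ has mean $2/p$, the expectation over $u$ is at most $(2/p)^n$ in absolute value. Finally, $\sum_J(\zeta-1)^{|J|}=\zeta^m$. ∎

### Proof of Lemma 2

Let $I=\bigcup_wI_w$ and $U=\sum_wU_w$. The sum is direct, because only $U_w$ is nonzero on $I_w$. Thus $\dim U=|I|$.

The event $\mathcal E_y$ occurs exactly when three conditions hold:

- The $m-s$ constraints violated by $y$ all lie in the root's check set.
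- The difference $y-y^0$ belongs to $U$.
- At every leaf $w$, the first draw is the restriction of $y$ to $I_w$.

Multiplying the successive conditional probabilities gives
$$\mathbb P[\mathcal E_y]=\frac{\binom{c_0}{m-s}}{\binom m{m-s}}\;p^{|I|-n}\;r^{-|I|}.$$
The claim follows by substituting $\nu_0=N^{2^k}\prod_{j=0}^kq_j^{2^j}$ and $|I|=m-\sum_{j=0}^k2^jc_j$. ∎

### Proof of Lemma 3

**Conditioning.** In addition to $\mathcal E$, condition on the partition, on $y^0$ and on the first draws. These determine the resulting codeword $y$. Condition also on the set of constraints that $y$ violates.

The sets $F_i$ remain independent, and each has its original law conditioned on the value of $\mathbf 1_{F_i}(y_i)$. On seed coordinates, this holds because every set containing $y_i$ produces that draw with the same probability $1/r$.

Fix a node $v$, and choose one of the $N$ draws at each leaf below it. Let $\Lambda$ be the set of leaves where this is not the first draw. Call a node *touched* if it lies on the path from $v$ to a leaf in $\Lambda$, including both endpoints. We claim that the chosen draws contribute an entry to $L_v$ with probability at most
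$$e\,(e^\zeta+1)^{|\Lambda|}\prod_{v'\text{ touched}}q_{\operatorname{depth}(v')}.\tag{A2}$$

**Differences.** For $w\in\Lambda$, let $\Delta_w\in U_w$ be the vector from the chosen draw minus the vector from the first draw. These differences are independent of each other, and of the sets $F_i$ on check coordinates.

The coordinates of $\Delta_w$ on $I_w$ are independent. Each equals zero with probability $1/r\le\zeta/p$. Each equals any given nonzero value with probability $(r-1)/(r(p-1))\le1/p$. So the density of $\Delta_w$ with respect to the uniform distribution on $U_w$ is at most $\zeta^{Z_w}$, where $Z_w$ counts its zeros on $I_w$.

**Tests.** On the check sets in the subtree of $v$, the tested word agrees with
$$y'=y+\sum_{w\in\Lambda}\Delta_w.$$
Call a coordinate $i$ in a touched check set a *coincidence* if $y'_i=y_i$. Let $X$ be the number of coincidences.

Fix the differences. At a touched coordinate that is not a coincidence, (A1) applies. At a coincidence, either outcome $\sigma'$ has probability at most $1\le\zeta\beta(\sigma')$. Summing over the passing patterns, all touched tests pass with probability at most
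$$e\,\zeta^X\prod_{v'\text{ touched}}q_{\operatorname{depth}(v')}.$$

**Coincidences.** Order $\Lambda$, and assign each touched node to the last leaf of $\Lambda$ in its subtree. Let $X_w$ be $Z_w$ plus the number of coincidences in the check sets assigned to $w$. The density bound gives
$$\mathbb E\,\zeta^X\le\mathbb E_{\rm unif}\prod_{w\in\Lambda}\zeta^{X_w},$$
where on the right the $\Delta_w$ are independent and uniform in $U_w$.

Reveal the differences in order. Later differences vanish on the check sets assigned to $w$. Given the earlier ones, $X_w$ therefore counts the coordinates, in a fixed subset of the support of $U_w$, at which $\Delta_w$ takes prescribed values.

By interpolation, any $j\le g$ of these coordinates are independent and uniform. Hence, conditionally on the earlier differences,
$$\mathbb P[X_w\ge j]\le\binom mjp^{-j}\le\frac1{j!}\qquad(j\le g).$$
Since $X_w\le m$, the conditional mean of $\zeta^{X_w}$ is at most
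$$\sum_{j<g}\frac{\zeta^j}{j!}+\frac{\zeta^m}{g!}\le e^\zeta+1.$$
Taking these conditional expectations from the last leaf to the first proves (A2).

**Summation.** At most $N^{|\Lambda|}$ choices of draws give a specified $\Lambda$. For $v$ at depth $j$, it follows that
$$\mathbb E[\,|L_v|\mid\mathcal E\,]\le e\,(e^\zeta+1)^{2^k}W_j,\qquad W_j=\sum_\Lambda N^{|\Lambda|}\prod_{v'\text{ touched}}q_{\operatorname{depth}(v')}.$$
Splitting $\Lambda$ between the two children gives
$$W_k=1+\nu_k,\qquad W_j=1+q_j(W_{j+1}^2-1).$$
Every $\nu_j$ is at least $1$, because $\nu_0\ge1$ and $\nu_{j+1}^2=\nu_j/q_j\ge\nu_j$. Downward induction now gives $W_j\le C_j\nu_j$, with $C_k=2$ and $C_j=1+C_{j+1}^2$. ∎

### Proof of Theorem 4

**Cost.** Put $\Gamma=2^{2^k}$. The minimality of $N$ gives $\nu_0\le\Gamma$, so $\nu_1^2=\nu_0/q_0\le\Gamma T$. If $\nu_j^2\le\Gamma T$ for some $j\ge1$, then
$$\nu_j/q_j\le\sqrt{\Gamma T}\,\sqrt T\le\Gamma T.$$
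By induction, $\nu_j^2\le\Gamma T$ for all $j\ge1$, and $N=\nu_k/q_k\le\Gamma T$.

A round processes $N$ draws per leaf, one at a time, and at most $K_{j+1}^2=O(T/\varepsilon^2)$ pairs per node at depth $j<k$. Each takes polynomial time. It stores $O(\sqrt T/\varepsilon)$ vectors. There are at most $\lceil\varepsilon^{-2}\rceil$ rounds, which gives the stated costs.

**Output of one round.** Fix $F$. For $y\in S_s$, put $\phi_F(y)=\mathbb P[\text{abort}\mid\mathcal E_y]$. Let $\bar\phi_F$ be its average over $S_s$, or zero if $S_s$ is empty.

The abort event is invariant under permuting the draws at any leaf. So all $N^{2^k}$ choices of draws contribute equally, and by Lemma 2 a round outputs $y$ with probability
$$\frac{\nu_0}{K_0M_s}\big(1-\phi_F(y)\big).\tag{A3}$$
Conditioned on giving an output, the round assigns $y$ a probability of at least $(1-\phi_F(y))/|S_s|$. Its distance from uniform is therefore at most $\bar\phi_F$.

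**Averaging over $F$.** By Lemma 2, $\mathbb P[\mathcal E_y]$ is the same for all $F$ and all $y\in S_s$. Together with Markov's inequality and Lemma 3, this gives
$$\frac{\mathbb E_F\big[|S_s|\,\bar\phi_F\big]}{M_s}=\mathbb P[\text{abort}\mid\mathcal E]\le\sum_v\frac{\mathbb E[\,|L_v|\mid\mathcal E\,]}{K_{\operatorname{depth}(v)}}=O(\varepsilon).$$
Let $G$ be the event $|S_s|\ge M_s/2$. Then $\mathbb E_F[\bar\phi_F\mathbf 1_G]=O(\varepsilon)$. By Lemma 1 and Chebyshev's inequality, $\mathbb P[G^c]\le4\zeta^m(2/p)^n$.

Suppose that $G$ holds and $\bar\phi_F\le1/2$. By (A3), a round succeeds with probability at least $\nu_0/(4K_0)\ge\varepsilon/8$. All rounds then fail with probability at most $e^{-1/(8\varepsilon)}\le8\varepsilon$, so the final distance is at most $\bar\phi_F+8\varepsilon$.

If instead $\bar\phi_F>1/2$, the distance is trivially at most $2\bar\phi_F$. Averaging over $F$ completes the proof. ∎

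## Appendix B: Derivation of the exponent

### Proof of Theorem 5

The function $E$ is continuous. For $\theta<\theta_0$,
$$E'(\theta)=-\log\frac{\alpha-\theta}{(1-\theta)\rho}<0.$$
The function $\delta$ is nondecreasing, and it is positive and continuous for $t>0$. The bound $\delta(t)\le kh+2^{-k}R$, valid for every $k\ge1$, shows that it is also continuous at $\delta(0)=0$.

Thus $t-E(R+\delta(t))$ is continuous and strictly increasing. It is negative at $t=0$ and positive at $t=E(R)$. This proves the existence and uniqueness of $t_*$, and $0<t_*<E(R)$. Since $t_*>0$, we also have
$$R+\delta(t_*)<\theta_0\le\alpha.$$

Fix $t'\in(t_*,t)$. Take the maximizer in (5) at $t_*$ obtained by filling in order, and let $k$ be its last nonzero index. Multiply it by a factor slightly below one. We obtain $a_1,\dots,a_k$ such that, with $\theta=R+\sum_ja_j$,
$$\sum_j(2^j-1)a_j<R,\qquad 2a_j\log(1/\rho)<t',\qquad E(\theta)<t',\qquad\theta<\theta_0.$$
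Set $c_j=\lfloor a_jm\rfloor$ for $j\ge1$, and $c_0=m-n-\sum_{j\ge1}c_j$. We have $g=o(m)$ and $c_0/m\to1-\theta>1-\alpha$. Hence (4) holds for small $\eta$ and large $m$.

For large $m$, we have $q_j^{-2}\le2^{t'm}$ for $j\ge1$. The standard estimate for binomial probabilities gives
$$q_0^{-1}\le(m+1)\,2^{\,c_0D(1-(m-s)/c_0\,\|\,\rho)}.$$
By continuity of $D$ and the inequality $E(\theta)<t'$, this is at most $2^{t'm}$ for small $\eta$ and large $m$.

Apply Theorem 4 with $\varepsilon=2^{-\eta m}$, decreasing $\eta$ so that $\eta<1$ and $4\eta<t-t'$. The remaining error term $4\zeta^m(2/p)^n$ is $2^{-\Omega(m\log m)}$. ∎

### Evaluation of the exponent

Let $R=\rho=1/2$ and $t=0.106$. The maximizer in (5) is
$$(a_1,a_2,a_3)=(0.053,\ 0.053,\ 0.288/7),$$
so $1-R-\delta(t)=0.35285\ldots<0.353$. Here $1-\alpha_{\rm DQI}=1/2-\sqrt3/4=0.06698\ldots$, and the fraction of root constraints that may be violated is $0.18984\ldots$. The binary entropy of this fraction exceeds $0.701$. Therefore
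$$E(R+\delta(t))<0.353\cdot0.299<0.106,$$
and $t_*<0.106$. The other rows of Table I are evaluated in the same way.

For (7), take $t=2^{-k}\log(1/\rho)$, so that $h=2^{-k-1}$. Then
$$\sum_{j=1}^k(2^j-1)h=1-(k+2)h=R,$$
which gives $\delta(t)=kh$. As $\alpha=1$,
$$E(R+\delta(t))=(1-R-kh)\log(1/\rho)=2h\log(1/\rho)=t.$$

## Appendix C: The DQI distribution and local chains

### Proof of Theorem 6

We first show that $\pi$ concentrates. Work in $L^2(b_m)$, and put $Q(s)=p^{n/2}P(2s-m)$, a unit vector. Let $\Pi$ be the orthogonal projection onto polynomials of degree at most $\ell+1$. On that space, define
$$H=\lambda_{\ell+1}-\Pi\,s\,\Pi,$$
where $s$ acts by multiplication. By the definition of $\lambda_{\ell+1}$, we have $0\le H\le m$.

Since $\deg Q\le\ell$, we have $HQ=(\lambda_{\ell+1}-s)Q$. Using (2),
$$\mathbb E_{s\sim\pi}(\lambda_{\ell+1}-s)^2=\|HQ\|^2\le m\langle Q,HQ\rangle=m(\lambda_{\ell+1}-\lambda_\ell)=o(m^2).$$
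Consequently, for every fixed $\eta>0$,
$$\mathbb P_{s\sim\pi}\big[\,|s-\alpha m|>\eta m\,\big]=o(1).\tag{C1}$$

The algorithm draws $s\sim\pi$. If $|s-\alpha m|\le\eta m$, with $\eta$ from Theorem 5, it runs that theorem's sampler. Otherwise it outputs the zero codeword.

Let $\operatorname{Unif}(S_s)$ denote an arbitrary distribution when $S_s$ is empty. By (C1) and Theorem 5, the output has average distance $o(1)$ from the mixture $\sum_s\pi(s)\operatorname{Unif}(S_s)$. By (1), the distance between this mixture and $\mathcal P_{\rm DQI}$ is at most
$$\sum_s\pi(s)\,\Big|\frac{|S_s|}{M_s}-1\Big|.$$
By Lemma 1, the mean of this sum is at most $(\zeta^m(2/p)^n)^{1/2}=o(1)$. The numerical statement follows from Appendix B. ∎

### Proof of Theorem 7

Fix $t'\in(t,E(\theta))$, and call a codeword *good* if its score is at least $(\alpha-\eta)m$. Let $y$ and $y'$ be adjacent, and let them agree in $j\le(\theta+o(1))m$ coordinates.

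Condition on the set of constraints satisfied by $y$. Applying (A1) on the other $m-j$ coordinates, $y'$ is good with probability at most
$$e\,\mathbb P\big[j+\operatorname{Binom}(m-j,\rho)\ge(\alpha-\eta)m\big].$$
This tail probability is nondecreasing in $j$. By the Chernoff bound, the expression is at most $2^{-t'm}$ for small $\eta$ and large $m$.

The weight $\mathcal P_{\rm DQI}(y)$ depends only on the information we conditioned on, and these weights sum to one. Averaged over $F$, a DQI sample therefore has a good neighbor with probability at most $2^{-t'm+o(m)}$.

By stationarity, the same bound holds for the state of the chain at every step. To visit a new good codeword, the chain must first occupy one of its neighbors. A union bound over $2^{tm}$ steps proves the first claim.

By (C1) and Lemma 1, the good codewords carry stationary mass $1-o(1)$ with probability $1-o(1)$ over $F$. By (1), a single codeword carries mass at most $\zeta^mp^{-n}=o(1)$.

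The first claim and Markov's inequality then show that, with probability $1-o(1)$ over $F$, there is a starting point from which the chain avoids all other good codewords for $2^{tm}$ steps, with probability $1-o(1)$. From that point, the distance to stationarity is $1-o(1)$ throughout these steps. ∎
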